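\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\kc}{\mathfrak k^{\mathbb C}}
\newcommand{\kss}{\mathfrak k^{\mathbb C}_{\rm ss}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
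\newcommand{\bz}{\mathbf z}
\newcommand{\mean}{\mathbf m}

\title[Uniformly homogeneous bundles and operators]{Uniformly homogeneous vector bundles and Cowen-Douglas tuples over bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cowen-Douglas class, similarity, weakly homogeneous operators, homogeneous holomorphic vector bundles, invariant means}
\subjclass[2020]{Primary 47B13, 47A13; Secondary 32M15, 22E46}

\begin{document}

\begin{abstract}
A tuple $M$ of operators over an irreducible bounded symmetric domain $G/K$ is called uniformly homogeneous if all its transforms $g(M)$ are similar to it, with bounded condition numbers. We classify these tuples in the Cowen-Douglas class, for every such domain and in every rank. Their similarity classes correspond bijectively to the finite dimensional representations of $\kc$ whose weights are real and satisfy one explicit inequality; the center may act with Jordan blocks. There is a parallel classification of Hermitian holomorphic vector bundles. We also determine which of the tuples are similar to homogeneous ones. This answers a question of Ghara, and it extends the similarity theorem of Kor\'anyi and Misra from the ball to all irreducible domains.
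\end{abstract}
\maketitle

\section{Homogeneous and uniformly homogeneous bundles}

Let $\cD$ be an irreducible bounded symmetric domain in its Harish-Chandra realization in $Z=\mathfrak p^+\cong\C^n$. We write $r$ for its rank, $p$ for its genus and $a$ for the dimension of the off-diagonal Peirce spaces. Let $G$ be the identity component of its automorphism group, $K$ the stabilizer of $0$, and $\tilde G$ the universal covering group. In $\mathfrak g^\C=\mathfrak p^++\kc+\mathfrak p^-$ the summands consist of constant, linear and quadratic vector fields, and we regard $\kc=\C I+\kss$ as a subalgebra of $\End(Z)$. We fix a frame $e_1,\dots,e_r$ of minimal tripotents. Let $H_j\in\kc$ be the operator with eigenvalues $0,1,2$ on the Peirce spaces of $e_j$. The $H_j$ are conjugate under $K$, have trace $p$, and lie in no proper ideal of $\kc$. For these and the other structural facts below see \cite{FK,L,S}.

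A finite dimensional representation $(\tau,V)$ of $\kc$ has \emph{real weights} if the eigenvalues of $\tau(I)$ are real. We do not ask that $\tau(I)$ be diagonalizable. For such a $\tau$ we put
\[
s(\tau)=\text{the least eigenvalue of }-\tau(H_1).
\]
The Jacobian matrix $Dg(z)$ belongs to $K^\C$, and for $g\in\tilde G$ it lifts to the universal cover of $K^\C$. So $\tilde G$ acts on $\Hol(\cD,V)$ by
\begin{equation}\label{U}
(U^\tau_gf)(gz)=\tau(Dg(z))f(z).
\end{equation}

We call a Hermitian holomorphic vector bundle over $\cD$ \emph{uniformly homogeneous} if, for some $C$, every $g\in G$ is covered by a holomorphic automorphism of the bundle which changes lengths by a factor between $C^{-1}$ and $C$. These automorphisms need not form a group or depend measurably on $g$. Two bundles are \emph{boundedly isomorphic} if there is a holomorphic isomorphism between them which is bounded together with its inverse.

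Kor\'anyi and Misra \cite{KM0,KM1,KM2} study the bundles on which $\tilde G$ acts isometrically. They deduce that over the Euclidean ball each homogeneous Cowen-Douglas tuple is similar to a direct sum of basic ones; the other domains are left open in \cite{KM2}. We shall see that a uniform bound is already enough to produce a group action, somewhat in the spirit of the rigidity of quasiconformal groups \cite{T}. Our main result, Theorem \ref{main}, says that the uniformly homogeneous Cowen-Douglas tuples are classified up to similarity by the $\tau$ with real weights and $s(\tau)>(r-1)a/2$. Section 4 obtains from the uniform bound an action of a solvable subgroup, Section 2 shows that this action comes from some $\tau$, and Section 3 shows that it determines the Hilbert space.

Most of the work is done on the Siegel domain
\[
\cS=\{\bz=(z,u)\in Z_2\times Z_1:\ \operatorname{Im}z-F(u,u)\in\Omega\}.
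\]
Here $Z_2,Z_1$ are the Peirce spaces of $e=\sum e_j$. The space $Z_2$ is the complexification of a Euclidean Jordan algebra $Z_\R$ with unit $e$, cone $\Omega$, determinant $\Delta$ and bilinear trace form $\langle\,,\rangle$. The Cayley transform $c\in G^\C$ maps $\cD$ onto $\cS$ and $0$ to $o=(ie,0)$, and the $Z_2$-component of $c^{-1}(z,u)$ is $(z-ie)(z+ie)^{-1}$. We transport $G$ by $c$ and sections by $\tau(Dc)$, so that \eqref{U} holds on both domains. On $\cS$, too, $\kc$ will mean the linear vector fields in $\mathfrak g^\C$.

Let $\fa=\sum\R H_j$. The Iwasawa subgroup $B$ of $G$ acts simply transitively on $\cS$ by affine maps of positive determinant. It is the semidirect product of the Heisenberg group
\[
(z,u)\mapsto(z+x+2iF(u,u_0)+iF(u_0,u_0),\,u+u_0),\qquad x\in Z_\R,\ u_0\in Z_1,
\]
and a triangular linear group $T\supset\exp\fa$. Both $T$ and its adjoint are simply transitive on $\Omega$. We order the frame as in \cite[VI.3]{FK}, so that $\langle tz,e_1\rangle=\chi(t)\langle z,e_1\rangle$ with a positive character $\chi$.

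The linear field $L_{u_0}(z,u)=(2iF(u,u_0),0)$ is antilinear in $u_0$. It follows that $\mathfrak b^\C$ contains all the constant fields:
\[
\mathfrak b^\C=Z\rtimes\fq,\qquad \fq=\fa^\C+\mathfrak n\subset\kc .
\]
Here $\mathfrak n$ is a sum of root spaces of $\fa$, on each of which some $\ad H_j$ equals $1$. Let $\mathfrak m$ be the centralizer of $\fa$ in the isotropy algebra of $o$. Then $(\mathfrak m+\fa)^\C$ is the centralizer of $\fa$ in $\kc$, and $(\mathfrak m+\fa)^\C+\mathfrak n$ is a parabolic subalgebra of $\kc$.

A representation $(\pi,V)$ of $\fq$, extended by $0$ on $Z$, integrates to $B$. We let $B$ act on $\Hol(\cS,V)$ by $(U_bf)(b\bz)=\pi(b)f(\bz)$, and we denote by $E_\pi$ the bundle $\cS\times V$ with the $B$-invariant metric
\[
|v|_{bo}=|\pi(b)^{-1}v|.
\]
Throughout, $S_j=-\pi(H_j)$. A representation of $\kc$ is also regarded as one of $\fq$.

\begin{lem}\label{quasi}
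Let $\tau$ be a representation of $\kc$ and let $R>0$. The elements $g\in\tilde G$ with $|\arg\det Dg(o)|\le R$ distort the metric of $E_\tau$ by a bounded factor. In particular $E_\tau$ is uniformly homogeneous. At the point $w=l\sum t_je_j$ of $\cD$, where $l\in K$, its metric satisfies
\begin{equation}\label{metric}
|v|_w\asymp\Big|\tau(l)\prod_j(1-t_j^2)^{S_j/2}\tau(l)^{-1}v\Big|.
\end{equation}
\end{lem}

\begin{proof}
The function $\det Dg$ is rational of bounded degree and has no zeros or poles on the convex set $\cS$. So the oscillation of its argument is bounded independently of $g$. (This is the familiar boundedness of the K\"ahler cocycle.) For $b\in B$ write $gb=b_1l$ in $\tilde G$, with $b_1\in B$ and $lo=o$. The distortion of $g$ at $bo$ is that of $\tau(Dl(o))$. Since $\arg\det Dl(o)=\arg\det Dg(bo)$ is bounded, $l$ stays in a compact set. This proves the first statement, and every element of $G$ has a lift to which it applies with $R=\pi n$. As $\arg\det Dc$ is bounded on $\cD$, it also applies to the transvections from $0$ to $w$. Their Jacobians at $0$ are $l\prod(1-t_j^2)^{H_j/2}l^{-1}$, which gives \eqref{metric}.
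\end{proof}

\section{Rigidity results for vector bundles}

The following lemma lets us replace a bounded section by a single one of its values.

\begin{lem}\label{gauss}
Let $|\cdot|_y$, $y\in\Omega$, be a continuous family of norms on a finite dimensional space $W$. Let $f:Z_\R+i\Omega\to W$ be holomorphic with $|f(x+iy)|_y\le1$. Then for every value $v$ of $f$, the function $y\mapsto|v|_y$ is bounded on bounded subsets of $\Omega$.
\end{lem}

\begin{proof}
For $x\in Z_\R$ the vector $v_x=\int_{Z_\R+iy}f(z)e^{-\langle z-x,z-x\rangle}dz$ is independent of $y$ by Cauchy's theorem. Hence $|v_x|_y\lesssim e^{\langle y,y\rangle}$. Convolution with a Gaussian is injective on bounded functions, so a linear form vanishing on all the $v_x$ vanishes on $f$. Thus each value of $f$ is a linear combination of the $v_x$.
\end{proof}

\begin{prop}\label{unique}
If $\tau,\tau'$ have real weights and $E_\tau,E_{\tau'}$ are boundedly isomorphic, then $\tau$ and $\tau'$ are equivalent.
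\end{prop}

\begin{proof}
Let $\sigma$ be the representation of $\kc$ on $\Hom(V,V')$, and let $W$ be the space of values at $o$ of bounded holomorphic sections of $E_\sigma$. By Lemma \ref{quasi} it is invariant under the isotropy group of $o$, hence under $\sigma$. By Lemma \ref{gauss}, applied on $u=0$, the operators $t^{-\sigma(H_1)}$, $0<t\le1$, are bounded on $W$. So the eigenvalues of $-\sigma(H_1)$ on $W$ are non-negative.

On the generalized eigenspace of $-\sigma(I)$ in $W$ with eigenvalue $\mu$, their average is $\mu p/n$. Therefore $\mu\ge0$. If $\mu=0$ they all vanish, and boundedness forces $\sigma(H_1)=0$ there. Then all of $\kc$ acts by $0$ on that subspace.

Consequently, if $J$ is a bounded isomorphism, $J(o)$ is block triangular with respect to the generalized eigenspaces of $\tau(I)$ and $\tau'(I)$, and its diagonal part intertwines $\tau$ and $\tau'$. The same holds for $J(o)^{-1}$, so the two diagonal parts are inverse to each other.
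\end{proof}

\begin{thm}\label{extend}
Let $\pi$ be a representation of $\fq$ for which $E_\pi$ is uniformly homogeneous. Then $\pi$ is a direct sum of representations, each of which is the product of a unitary character of $B$ and a representation of $\kc$ with real weights.
\end{thm}

\begin{proof}
\emph{Step 1: an action modulo endomorphisms.} Let $\cA_\bz\subset\End(V)$ be the algebra of values at $\bz$ of the bounded holomorphic endomorphisms of $E_\pi$. We have $\cA_{b\bz}=\pi(b)\cA_\bz\pi(b)^{-1}$. So the dimension is constant, and $\bz\mapsto\cA_\bz$ is a holomorphic map into a Grassmannian. The infinitesimal form of its equivariance extends by linearity to $\mathfrak b^\C$, in particular to the constant fields. Hence $\cA_\bz=\cA$ does not depend on $\bz$.

Let $\mathcal N$ be the normalizer of $\cA$ in $GL(V)$. A bounded automorphism $(\bz,v)\mapsto(g\bz,J_g(\bz)v)$ with bounded inverse has $J_g(\bz)\in\mathcal N$, and the class $\bar J(g,\bz)$ of $J_g(\bz)$ in the complex Lie group $\mathcal N/\cA^\times$ depends only on $g$ and $\bz$. Thus $\bar J$ satisfies the multiplier identity. It is continuous, by the uniform bound and Montel's theorem. On the stabilizer of $o$, $\bar J(\cdot,o)$ is a continuous homomorphism, and on $B$ it is the class of $\pi$. By the Iwasawa decomposition $\bar J$ is therefore smooth.

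Differentiating in $g$ and complexifying, we get holomorphic functions $\theta_X$, $X\in\mathfrak g^\C$, with values in $\operatorname{Lie}(\mathcal N)/\cA$ and with
\[
\theta_{[X,Y]}=Y\theta_X-X\theta_Y+[\theta_X,\theta_Y].
\]
On $\mathfrak b^\C$, $\theta$ is the class of $\pi$, so it vanishes on the constant fields. Taking $Y$ constant we see that $\theta_X$ is constant for $X\in\kc$. Hence
\[
\mathfrak e=\{(X,A)\in\kc\times\operatorname{Lie}(\mathcal N):\ A\text{ represents }\theta_X\}
\]
is a Lie algebra. It is an extension of $\kc$ by $\cA$ and contains the graph of $\pi$.

\emph{Step 2: two estimates.} Lemma \ref{gauss} gives
\begin{equation}\label{est1}
\sup_{0<t\le1}\|t^{S_j}At^{-S_j}\|<\infty\qquad(A\in\cA).
\end{equation}
Now let $(X,A)\in\mathfrak e$, where $X\in\mathfrak g$ vanishes at $o$ and $l=\exp X$ conjugates $H_j$ to $H_i$. Apply Lemma \ref{gauss} to $J_l$, with $|\cdot|_y$ the operator norm between the fibres at $iy$ and $ily$, and take $y=t^{H_j}e$. We find that $t^{S_i}J_l(o)t^{-S_j}$ is bounded for $t\le1$. Since $e^A\in J_l(o)\cA^\times$, \eqref{est1} yields
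\begin{equation}\label{est2}
\sup_{0<t\le1}\|t^{S_i}e^At^{-S_j}\|<\infty .
\end{equation}

\emph{Step 3: the semisimple part.} For $H\in\fa$ let $\pi(H)=\pi_s(H)+\pi_n(H)$ be the Jordan decomposition. The maps $\ad(H,\pi_s(H))$ are commuting semisimple derivations of $\mathfrak e$. By Mostow's theorem \cite{M}, a fully reducible group of automorphisms of a Lie algebra preserves some Levi subalgebra, so there is one invariant under these derivations. It projects onto $\kss$, and the ideal complementary to the kernel is the graph of a representation $\tau_0$ of $\kss$ with
\[
[\pi_s(H),\tau_0(X)]=\tau_0([H,X]).
\]
We put $\tau_0(I)=0$. Then $\pi_s(H)-\tau_0(H)$ commutes with $\tau_0$.

If $X\in\mathfrak n$ is a root vector, $\pi(X)-\tau_0(X)$ lies in $\cA$ and in the $1$-eigenspace of some $\ad\pi_s(H_j)$. By \eqref{est1} it is zero. So $\pi=\tau_0$ on $\mathfrak n$, and $\pi_n(\fa)$ commutes with $\tau_0(\mathfrak n)$.

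Suppose $(X,A)\in\mathfrak e$, where $X\in\mathfrak m$ and $A$ commutes with $\pi_s(\fa)$. For real $x$, the operator $t^{S_j}e^{xA}t^{-S_j}$ is a polynomial in $\log t$, and by \eqref{est2} it is constant. So $A$ commutes with $\pi_n(\fa)$. These pairs, together with the pairs $(H,\pi(H))$, span the zero weight space of $\mathfrak e$ over $\C$. That space contains $(X,\tau_0(X))$ for all $X\in(\mathfrak m+\fa)^\C\cap\kss$. Thus $\pi_n(\fa)$ commutes with the image under $\tau_0$ of a parabolic subalgebra of $\kss$, and therefore with all of $\tau_0$.

\emph{Step 4: the center.} We now know that the operators $\nu_j=\pi(H_j)-\tau_0(H_j)$ commute with $\tau_0$ and with each other. For $i\ne j$ there is an $X\in\mathfrak g\cap\kss$ vanishing at $o$ whose exponential interchanges $H_i$ and $H_j$. With $A=\tau_0(X)$ we have
\[
t^{S_i}e^At^{-S_j}=e^At^{\nu_j-\nu_i}.
\]
By \eqref{est2}, used also with $i,j$ interchanged, $\nu_j-\nu_i$ generates a bounded group. On each joint generalized eigenspace of the $\nu_j$ we therefore have $\nu_j=\Lambda+i\alpha_j$, where $\alpha_j\in\R$ and $\Lambda$ is independent of $j$ and has real spectrum. There $\pi$ is the product of the unitary character $H_j\mapsto i\alpha_j$ and the representation $X\mapsto\tau_0(X)+p^{-1}(\tr X)\Lambda$ of $\kc$.
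\end{proof}

\section{Hilbert spaces of sections}

By a \emph{space} we mean a Hilbert space of holomorphic $V$-valued functions with a reproducing kernel $\cK$. We call it a \emph{module}, of rank $k=\dim V$, if $\cK(\bz,\bz)$ is everywhere invertible and the coordinate functions of $\cD$ are multipliers. Inequalities between kernels are meant in the sense of positive definiteness. The group $B$ acts unitarily through $\pi$ exactly when the kernel is \emph{invariant}:
\[
\cK(b\bz,b\bz')=\pi(b)\cK(\bz,\bz')\pi(b)^*.
\]
An invariant sesqui-holomorphic kernel is determined by $\cK(o,o)$. We analyze these kernels by the Laplace transform, as is done in \cite{VR,I,Ca} for line bundles and in \cite{GK,Cl} for unitary highest weight representations. The idea of building a uniformly bounded representation on a norm which is invariant under a solvable subgroup goes back to Kunze and Stein \cite{KS}.

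Let $j_mf(z)$ be the Taylor polynomial of order $m$ of $f(z,\cdot)$ at $u=0$. It lies in the space $W_m$ of $V$-valued polynomials of degree $\le m$ on $Z_1$, which carries a natural representation $\pi_m$ of $T$. If $\cK$ is positive and invariant, Bochner's theorem gives
\[
j_m\cK j_m^*(z,z')=\int e^{i\langle z-\bar z',\xi\rangle}d\mu_m(\xi)
\]
with a positive $\End(W_m)$-valued measure. Parametrize $\Omega$ by $\xi=(t^{-1})^*e$, and let $dt$ be left Haar measure on $T$. By invariance,
\begin{equation}\label{density}
d\mu_m=\pi_m(t)Q_m\pi_m(t)^*\,dt\quad\text{on }\Omega,
\end{equation}
with a matrix $Q_m\ge0$. We call $\cK$ \emph{full} if every $Q_m$ is invertible. We call $\pi$ \emph{admissible} if, for each $j$, the eigenvalues of $S_j$ have real part $>(r-j)a/2$. Since the $H_j$ are conjugate, a representation $\tau$ of $\kc$ with real weights is admissible if and only if $s(\tau)>(r-1)a/2$.

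\begin{prop}\label{max}
A full kernel exists if and only if $\pi$ is admissible. In that case every Hermitian invariant kernel is a difference of positive ones and is dominated by a multiple of any full one. Moreover, a positive invariant kernel with all $Q_m=0$ is then zero.
\end{prop}

\begin{proof}
We use the coordinates of \cite[VI.3]{FK}:
\[
t^{-1}=s_1^{H_1}n_1(x_1)s_2^{H_2}\cdots n_{r-1}(x_{r-1})s_r^{H_r},\qquad s_j>0,\ x_j\in\R^{(r-j)a}.
\]
The $n_j$ are unipotent, $\langle t^{-1}e,e\rangle=\sum s_j^2+\sum|x_j|^2$, and $dt=\prod s_j^{-(r-j)a-1}ds_j\,dx_j$. The norm $\|\pi(t)\|$ is at most $\prod\|s_j^{S_j}\|$ times a polynomial in the $x_j$. By Lie's theorem it is at least $\prod s_j^{\operatorname{Re}\lambda_j}$ for each joint eigenvalue $(\lambda_j)$ of the $S_j$. Hence
\begin{equation}\label{gamma}
\int_Te^{-2\langle t^{-1}e,e\rangle}\|\pi(t)\|^2dt<\infty
\end{equation}
if and only if $\pi$ is admissible. If $\cK$ is full, \eqref{density} with $m=0$ bounds this integral by a multiple of $\tr\cK(o,o)$.

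Conversely, let $\pi$ be admissible. Take orthonormal coordinates for $(u|u')=2\langle F(u,u'),e\rangle$, and write $\pi(L_u)=\sum\bar u_jN_j$. The $N_j$ are commuting nilpotent matrices, so $\Gamma=\exp\sum N_j\partial/\partial u_j$ and its inverse are differential operators of order less than $k$. On functions $e^{i\langle z,e\rangle}\varphi(u)$ the Heisenberg translation by $u_0$ acts as
\[
\varphi(u)\mapsto e^{\pi(L_{u_0})}e^{(u|u_0)-(u_0|u_0)/2}\varphi(u-u_0).
\]
This is the conjugate by $\Gamma$ of the usual unitary action on the Fock space. So, for a Hermitian matrix $C$, the kernel
\[
\mathcal F_C(\bz,\bz')=e^{i\langle z-\bar z',e\rangle}\,\Gamma_u\big(e^{(u|u')}C\big)\Gamma_{u'}^*
\]
is invariant under the Heisenberg group, and it is positive if $C\ge0$. Put
\begin{equation}\label{KC}
\cK_C(\bz,\bz')=\int_T\pi(t)\mathcal F_C(t^{-1}\bz,t^{-1}\bz')\pi(t)^*dt .
\end{equation}
For $C\geq0$ this converges at $(o,o)$ by \eqref{gamma}. By invariance and the Cauchy-Schwarz inequality it converges everywhere, with locally uniform bounds. So $\cK_C$ is an invariant kernel depending linearly on $C$.

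Its matrix $Q_m$ is the $m$-jet of $\Gamma_u(e^{(u|u')}C)\Gamma_{u'}^*$. For $C=I$ this is invertible, because $\Gamma$ maps the polynomials onto themselves. On the functional $\varphi\mapsto\langle(\Gamma^{-1}\varphi)(0),v\rangle$ the form $Q_k$ has the value $\langle Cv,v\rangle$. So $C\mapsto\cK_C$ is injective, and by counting dimensions every Hermitian invariant kernel is some $\cK_C$. If it is full then $C>0$, and if $Q_k=0$ then $C=0$. All the assertions follow.
\end{proof}

For admissible $\pi$ we write $\cK_\pi=\cK_I$ and denote its space by $\cH_\pi$. It contains every space with an invariant kernel, and it equals each one whose kernel is full. We shall often use the following consequence.

\smallskip
\noindent$(*)$ \emph{If $\pi,\pi'$ are admissible, a constant coefficient differential operator which intertwines the two actions of $B$ is bounded from $\cH_\pi$ to $\cH_{\pi'}$.}
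\smallskip

Indeed, its image has an invariant kernel. In particular $\cH_{\pi\oplus\pi'}=\cH_\pi\oplus\cH_{\pi'}$. Also, multiplying $\pi$ by a unitary character does not change $\cH_\pi$.

For a representation $\tau$ of $\kc$, let $\cP$ be the space of $V$-valued polynomials on $\cD$, transported to $\cS$ when necessary.

\begin{prop}\label{full}
Let $\cH$ be a space whose kernel is invariant under $\pi$. Suppose that either
\begin{enumerate}
\item[(a)] $\cH$ is a module, or
\item[(b)] $\pi=\tau$ is a representation of $\kc$ and $\cH\supset\cP$.
\end{enumerate}
Then $\pi$ is admissible and $\cH=\cH_\pi$, with equivalent norms.
\end{prop}

\begin{proof}
We show that the kernel is full. For a function $h$ on the tube let $\hat h$ be the Fourier transform of $x\mapsto h(x+ie)$. If $f\in\cH$, then $j_mf$ is bounded on $Z_\R+ie$, and by \eqref{density} its transform is given on $\Omega$ by a function with values in $\pi_m(t)\ran Q_m$ almost everywhere. If $j_mf$ is integrable on $Z_\R+ie$, the transform is continuous, and so
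\begin{equation}\label{range}
(j_mf)^\wedge(e)\in\ran Q_m .
\end{equation}

(a) Let $\ell\in W_m^*$ annihilate $\ran Q_m$. Polynomials $\psi$ in $(z+ie)^{-1}$ are multipliers. One of them is $\varphi(z)=\Delta(z+ie)^{-N}$, which is integrable for large $N$. By dilation invariance $\varphi_\varepsilon(z)=\varphi(\varepsilon z)$ is a multiplier too. So \eqref{range} gives
\[
(\psi\,\varphi_\varepsilon\,\ell j_mf)^\wedge(e)=0\qquad(f\in\cH).
\]
By bounded pointwise approximation this holds for every bounded holomorphic $\psi$ on the tube. Take $\psi=e^{i\langle z,\eta\rangle}$ with $\eta\in\Omega$, and let $\varepsilon\to0$. We find that the distribution $(\ell j_mf)^\wedge$ vanishes on $e-\Omega$.

For $x>0$ let $\mathcal L_x$ be the space of those $\ell\in W_m^*$ for which $(\ell j_mf)^\wedge$ vanishes on $xe-\Omega$ for all $f\in\cH$. These spaces decrease with $x$. They all have the same dimension, since the dilations in $T$ carry them onto each other. So they coincide. The sets $xe-\Omega$ exhaust $Z_\R$, and therefore $\ell j_mf=0$ for all $f$. But the elements of a module have arbitrary jets at $o$. Hence $\ell=0$.

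(b) The representation $\tau$ is a direct sum of tensor products of a rational representation of $K^\C$, taken in the simply connected $G^\C$, with a representation $X\mapsto(\tr X)\Lambda$. Put $\delta=\Delta((z+ie)/i)$. The Cayley transform is an isomorphism from the complement of the zero set of the polynomial $1/(\delta\circ c)$ onto $\{\delta\ne0\}$, and $\det Dc$ is a constant times $(\delta\circ c)^p$. So there is a matrix $A$ such that $f=\delta^{A-N}q(u)$ belongs to $\cP$ for all $q\in W_m$, once the integer $N$ is large. By the gamma integral of the cone \cite[VII.1]{FK}, $(j_mf)^\wedge(e)$ is a non-zero multiple of $\Gamma_\Omega(N-A)^{-1}q$. Now \eqref{range} shows that $Q_m$ is onto.
\end{proof}

\begin{lem}\label{hardy}
Let $\pi$ be admissible and let $\zeta=\langle z,e_1\rangle$. Then $(\zeta-i)/(\zeta+i)$ is a multiplier of $\cH_\pi$, and $f\mapsto f\otimes d\zeta/\zeta$ is bounded from $\cH_\pi$ to $\cH_{\pi\otimes Z^*}$.
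\end{lem}

\begin{proof}
Note that $\pi\otimes Z^*$ is admissible. Write $\langle F(u,u'),e_1\rangle=\sum y_j\bar y_j'$ with independent linear forms $y_j$ in $u$, and put
\[
\kappa_0=(\zeta-\bar\zeta')/2i,\qquad\kappa=\kappa_0-\sum y_j\bar y_j' .
\]
Under $B$ the function $\kappa$ is multiplied by $\chi$. For $s>0$ the kernels $\kappa_0^{-s}$ and
\begin{equation}\label{expand}
\kappa^{-s}=\sum_\alpha\frac{(s)_{|\alpha|}}{\alpha!}\,y^\alpha\bar y'^{\alpha}\kappa_0^{-s-|\alpha|}
\end{equation}
are positive; call their spaces $\mathcal B^0_s$ and $\mathcal B_s$.

Choose $\varepsilon>0$ so that $\pi'=\pi\otimes\chi^{\varepsilon/2}$ is admissible. The kernel $\cK_{\pi'}\kappa^{-\varepsilon}$ is invariant under $\pi$ and dominates $\cK_{\pi'}\kappa_0^{-\varepsilon}$. The measures $\mu_m$ of the latter are those of $\cK_{\pi'}$ convolved with a multiple of $x^{\varepsilon-1}dx$ on the ray $\R_+e_1$. Near $e$ they therefore dominate a positive definite multiple of Lebesgue measure. So $\cK_{\pi'}\kappa^{-\varepsilon}$ is full, and
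\begin{equation}\label{factor}
\cK_\pi\asymp\cK_{\pi'}\kappa^{-\varepsilon}.
\end{equation}
The right side is $\kappa_0^{-\varepsilon}$ times a positive kernel. On $\mathcal B^0_\varepsilon$, multiplication by $(\zeta-i)/(\zeta+i)$ is a bounded weighted shift. The first assertion follows from Schur's product theorem.

The space $\mathcal B_s^0$ consists of the Laplace transforms of $L^2(\R_+,\xi^{1-s}d\xi)$. By Hardy's inequality, $1/\zeta$ multiplies $\mathcal B^0_\varepsilon$ into $\mathcal B^0_{\varepsilon+2}$. By Schur's theorem it multiplies $\mathcal B^0_s$ into $\mathcal B^0_{s+2}$ with the same bound for all $s\ge\varepsilon$. Furthermore $d/d\zeta$ maps $\mathcal B^0_s$ onto $\mathcal B^0_{s+2}$ and multiplies squared norms by $s(s+1)/4$.

Given $f=\sum y^\alpha f_\alpha(\zeta)$ in $\mathcal B_\varepsilon$, we can thus find $h=\sum y^\alpha h_\alpha$ with $h_\alpha'=f_\alpha/\zeta$ and $\|y^\alpha h_\alpha\|\lesssim\|y^\alpha f_\alpha\|/(1+|\alpha|)$ in $\mathcal B_\varepsilon$. From \eqref{expand},
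\[
\sum_j\|\partial h/\partial y_j\|^2_{\mathcal B_{\varepsilon+1}}=\varepsilon\sum_\alpha|\alpha|\,\|y^\alpha h_\alpha\|^2_{\mathcal B_\varepsilon}\lesssim\|f\|^2 .
\]
So $f\,d\zeta/\zeta=dh-\sum(\partial h/\partial y_j)dy_j$ belongs to $d\mathcal B_\varepsilon+\sum\mathcal B_{\varepsilon+1}dy_j$. The kernel $\mathcal L$ of this space is invariant under $\chi^{-\varepsilon/2}\otimes Z^*$. By \eqref{factor}, $d\zeta/\zeta$ multiplies $\cH_\pi$ into the space with kernel $\cK_{\pi'}\otimes\mathcal L$, and this is contained in $\cH_{\pi\otimes Z^*}$.
\end{proof}

\begin{thm}\label{exist}
Let $\tau$ have real weights and $s(\tau)>(r-1)a/2$. Then $\cH_\tau$ is a module which contains $\cP$ as a dense subspace. Every $U^\tau_g$ is bounded on it, and each element of $G$ has a lift $g$ with $\|(U^\tau_g)^{\pm1}\|\le C$, where $C$ depends only on $\tau$.
\end{thm}

\begin{proof}
\emph{Step 1: a dense invariant subspace.} Let $\beta_\cD(w,w')\in K^\C$ be the Bergman operator of $\cD$. Put
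\[
\beta(cw,cw')=Dc(w)\beta_\cD(w,w')Dc(w')^*,\qquad \eta=\partial_{\bar\bz'}\log\det\beta .
\]
Then $\beta(b\bz,b\bz')=Db\,\beta(\bz,\bz')(Db)^*$. So $\mathcal L=\tau(\beta)\otimes\eta^{\otimes m}$ is the off-diagonal block of a Hermitian kernel invariant under $\tau\oplus\pi'$, where $\pi'$ is the tensor product of $X\mapsto\tau(X^*)^*$ with $(Z^*)^{\otimes m}$. Since $\pi'$ is admissible, Proposition \ref{max} shows that the columns of $\mathcal L(\cdot,o)$ belong to $\cH_\tau$. Now $\beta_\cD(w,0)=I$, and $\eta(cw,o)$ is an invertible affine function of $w$. Hence these columns, for $m\geq0$, span $\cP$.

Let $\mathcal X\subset\cH_\tau$ be the span of the $B$-translates of $\cP$. It is invariant under $\tilde G$, because $\cP$ is invariant under the isotropy group. By Proposition \ref{full}(b), applied to its closure, $\mathcal X$ is dense.

\emph{Step 2: boundedness when $s(\tau)>p$.} Consider the holomorphic sections of $E_\tau$ which are square integrable for the invariant measure $\prod(1-t_j^2)^{-p}dw$. By \eqref{metric} they include $\cP$, so they form the space $\cH_\tau$. By Lemma \ref{quasi} every $U_g^\tau$ is bounded on it.

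\emph{Step 3: descent.} Let $\mathcal E\subset S^r(Z)$ be the span of the $K$-translates of $\Delta(\partial_z)$. Regarded as polynomials, its elements vanish at all points of rank less than $r$. So $\mathcal E$ meets $S^r(\ker H_1)$ trivially, and the eigenvalues of $H_1$ on $\mathcal E$ are at least $1$. Thus $\tau^+=\tau\otimes\mathcal E^*$ has $s(\tau^+)\ge s(\tau)+1$. By downward induction from Step 2 we may assume that every $U^{\tau^+}_g$ is bounded.

Let $P:V\otimes(Z^*)^{\otimes r}\to V\otimes\mathcal E^*$ be the restriction map and put $\nabla=PD^r$. By $(*)$, $\nabla$ is bounded from $\cH_\tau$ to $\cH_{\tau^+}$. Its null space has an invariant kernel annihilated by $\Delta(\partial_z)$. This kernel has all $Q_m=0$, so $\nabla$ is injective. The operator $\nabla^*\nabla$ lies in the commutant of $B$, which is finite dimensional since its elements are given by invariant kernels. Hence $\nabla$ is bounded below.

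We use the formula of \cite[Lemma 1.2]{KM1}, which holds for $g\in G^\C$ by analytic continuation: there is a $Y=Y(g,\bz)\in\mathfrak p^-$ such that
\[
D_X\,\sigma(Dg)^{-1}=-\sigma([Y,X])\,\sigma(Dg)^{-1}\qquad(X\in Z)
\]
for every representation $\sigma$ of $\kc$. Taking $\sigma=\tr$ shows that $Y$ is a constant multiple of $d\log\det Dg$, where $\mathfrak p^-$ is identified with $Z^*$. Writing $(Af)(X)=\sigma([Y,X])f$, we get $DU_g^\sigma=U_g^{\sigma\otimes Z^*}(D+A)$. By iteration, with the appropriate $\sigma$ in each factor,
\begin{equation}\label{iterate}
\nabla U_g^\tau=U_g^{\tau^+}P\,(D+A)^r .
\end{equation}

If $g$ is affine then $A=0$. If $g$ is the flow at time $x\neq0$ of the quadratic field $\{\bz\,e_1\bz\}\in\mathfrak g$, then $\det Dg=(1-x\zeta)^{-p}$, so $Y$ is a multiple of a real translate of $d\zeta/\zeta$. Also, $Af$ is the image of $f\otimes Y$ under a constant equivariant map. By Lemma \ref{hardy} and $(*)$, in both cases all the factors on the right of \eqref{iterate} are bounded. For $f\in\mathcal X$ we know that $U^\tau_gf\in\cH_\tau$, and so
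\[
\|U^\tau_gf\|\lesssim\|\nabla U^\tau_gf\|\lesssim\|f\|.
\]
By density $U^\tau_g$ is bounded. The affine fields form a maximal subalgebra of $\mathfrak g$, so the elements just considered generate $\tilde G$.

The function $\|U^\tau_g\|$ is lower semicontinuous and submultiplicative, hence locally bounded by Baire's theorem. Since $B$ acts unitarily and $G/B$ is compact, the uniform bound follows.

\emph{Step 4: multipliers.} We pass to $\cD$. By $(*)$ the matrix $\tau(I)$ acts boundedly. Hence the rotations $f(w)\mapsto f(e^{ix}w)$ form a bounded, weakly continuous group, and Fej\'er means show that $\cP$ is dense. Lemma \ref{hardy} provides a scalar multiplier whose differential at $0$ is not zero. Averaging over the rotations shows that its linear part is a multiplier. Since $K$ acts irreducibly on $Z^*$, so is every linear function.
\end{proof}

\section{Averaging over the solvable group}

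Two modules are \emph{similar} if one is carried onto the other by a holomorphic function whose values are invertible matrices. An invertible operator $\Phi$ on a module \emph{lies over} $g\in G$ if $(\Phi f)(g\bz)=J(\bz)f(\bz)$ with such a function $J$. In this section $\cH$ is a module, and over each $b\in B$ we are given an operator $\Phi_b$, with
\begin{equation}\label{unif}
\sup_{b\in B}\|\Phi_b^{\pm1}\|<\infty .
\end{equation}

We write $\cM$ for the algebra of $\End(V)$-valued multipliers of $\cH$. The operator norm of a multiplier, or of an operator over $g$, dominates the pointwise norm of its matrix function in the metric $\cK(\bz,\bz)^{-1}$. So traces of multipliers are bounded functions. Moreover, for a bounded family of multipliers, or of operators over a fixed $g$, the matrix functions converge locally uniformly along any ultrafilter. Such limits preserve norm bounds and products.

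By a \emph{splitting} we mean a system of non-zero idempotents $P_1,\dots,P_m\in\cM$ with sum $I$ and $P_iP_j=0$ for $i\neq j$, where $m\le k$ is as large as possible.

\begin{lem}\label{local}
If $(P_i)$ is a splitting and $A\in P_i\cM P_i$, then $A(\bz)$ has only one eigenvalue on $\ran P_i(\bz)$, for every $\bz$.
\end{lem}

\begin{proof}
Let $A_0(\bz)$ be the traceless part of $A(\bz)$ on $\ran P_i(\bz)$. If the assertion fails, one of the bounded holomorphic functions $\tr A_0^j$, $2\le j\le k$, is not identically zero. Choose $b_\nu\in B$ so that its modulus at $b_\nu o$ tends to the supremum. Conjugate $A$ and all the idempotents by $\Phi_{b_\nu}^{-1}$ and pass to a limit. By the maximum principle the function becomes a non-zero constant. Repeat this for $\tr A$ and for the other $\tr A_0^j$; functions that are already constant stay unchanged. We reach a splitting and an $A$ whose characteristic polynomial on $\ran P_i$ is constant and has two distinct roots. A polynomial in $A$ then splits $P_i$, contrary to the maximality of $m$.
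\end{proof}

We need to make many functions constant at once. The solvable groups $B$ and $B\times B$ are amenable as discrete groups; we denote left invariant means on them by $\mean$. Let $\Lim$ be the limit in $(x,y)\in B\times B$ along an ultrafilter which contains all sets of mean $1$.

\begin{lem}\label{const}
Let $\lambda_b$, $b\in B$, be uniformly bounded harmonic functions on $\cS$. Then $\Lim\lambda_{y^{-1}bx}\circ y^{-1}$ is constant for every $b\in B$.
\end{lem}

\begin{proof}
We shall only use this for pluriharmonic functions, and we understand ``harmonic'' in that sense, so that the property is preserved by $B$. Put $\lambda_{x,y}=\lambda_{y^{-1}x}\circ y^{-1}$. Since $\lambda_{bx,by}=\lambda_{x,y}\circ b^{-1}$, the function $\mean|\lambda_{x,y}(\bz)|^2$ is independent of $\bz$. All derivatives are locally uniformly bounded, so we may apply the Euclidean Laplacian under the mean. This gives $\mean|d\lambda_{x,y}(\bz)|^2=0$. By invariance in the first variable, $\mean|d\lambda_{bx,y}(\bz)|^2=0$ as well. Hence $\Lim d\lambda_{bx,y}(\bz)=0$.
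\end{proof}

\begin{thm}\label{average}
A module satisfying \eqref{unif} is similar to $\cH_\pi$ for some admissible representation $\pi$ of $\fq$.
\end{thm}

\begin{proof}
Given a family as in \eqref{unif}, we put
\begin{equation}\label{new}
\Theta_b=\Theta_b(x,y)=\Phi_y\Phi_{y^{-1}bx},\qquad\Phi_b'=\Lim\Theta_b\Theta_1^{-1}.
\end{equation}
Then $\Phi'_b$ lies over $b$, and these operators again satisfy \eqref{unif}.

\emph{Step 1: reduction to $m=1$.} Let $(P_i)$ be a splitting. Then
\[
P_i^b=\Lim\Theta_bP_i\Theta_b^{-1},\qquad P'_j=\Lim\Phi_yP_j\Phi_y^{-1}
\]
are splittings with uniformly bounded norms, and $\Phi_b'$ maps $P_i^1\cH$ onto $P_i^b\cH$. Lemma \ref{const}, with $\lambda_b=\tr(\Phi_bP_i\Phi_b^{-1}P_j)$, shows that $\tr(P_i^bP_j')$ is constant.

Fix $i$. The sum of these constants over $j$ is the rank of $P_i$. So one of them, say for $j=j(b)$, has modulus at least $1/m$. By Lemma \ref{local}, the operator $P_i^bP_j'P_i^b$ on $P^b_i\cH$ is the sum of a constant of modulus at least $1/(mk)$ and an operator whose $k$-th power is zero. The same is true of $P_j'P_i^bP_j'$ on $P'_j\cH$. Both therefore have uniformly bounded inverses. Hence
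\[
\Xi_b=P'_{j(b)}\Phi_b':P_i^1\cH\to P'_{j(b)}\cH
\]
is an isomorphism over $b$, with uniform bounds for it and its inverse.

If $j(b)=j(b_0)$, then $\Xi_{b_0}^{-1}\Xi_b$ acts on $P_i^1\cH$ over $b_0^{-1}b$. So the elements of $B$ over which there is an operator on $P_i^1\cH$ form a subgroup of finite index. It is all of $B$, since $B$ is generated by divisible subgroups. Fixing one $b_0$ for each value of $j(b)$, we see that $P_i^1\cH$ satisfies \eqref{unif}.

The bundles $\ran P_i^1$ are holomorphically trivial by Grauert's theorem, so $\cH$ is similar to the direct sum of the modules $P_i^1\cH$. We treat each of them separately. By Lemma \ref{local} we may now assume that the values at $\bz$ of $\cM$ form an algebra $\C I+R_\bz$, with $R_\bz$ a nilpotent ideal.

\emph{Step 2: the determinant.} An operator $\Phi$ over $b$, with matrix function $J$, acts on real functions by
\[
(\Phi\cdot h)(b\bz)=h(\bz)+\log|\det J(\bz)|^2 .
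\]
Let $h_0(\bz)=\log\det\cK(\bz,\bz)$. Then $\Phi_x\cdot h_0$ is obtained in the same way from a kernel lying between two fixed multiples of $\cK$. These functions are at bounded distance from $h_0$, and their derivatives are locally uniformly bounded. Therefore $h=\mean_x(\Phi_x\cdot h_0)$ is smooth, $h-h_0$ is bounded, and $\partial\bar\partial h$ is $B$-invariant. So the functions $\lambda_b=\Phi_b\cdot h-h$ are pluriharmonic and uniformly bounded. We have
\[
\Theta_b\cdot h=\Phi_y\cdot h+\lambda_{y^{-1}bx}\circ y^{-1}.
\]
By Lemma \ref{const}, the functions $h_b=\Lim\Theta_b\cdot h$ differ from $h_1$ by bounded constants. Also $\Phi_b'\cdot h_1=h_b$.

Replace each $\Phi_b$ by the positive multiple of $\Phi_b'$ which fixes $h_1$. The multiplier $\Phi_b\Phi_{b'}\Phi_{bb'}^{-1}$ then has determinant of modulus $1$. So its only eigenvalue is a constant $\omega(b,b')$ of modulus $1$, and $\omega$ is a $2$-cocycle.

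\emph{Step 3: the nilpotent part.} We use the quadratic correction familiar from \cite{Ka}. Let $\mathcal R_j$ be the ideal of multipliers with values in $R_\bz^j$. It is invariant under conjugation by the $\Phi_b$, and $\mathcal R_k=0$. Suppose that
\[
\Phi_b\Phi_{b'}\in\omega(b,b')(I+\mathcal R_j)\Phi_{bb'},
\]
as is the case for $j=1$. The operators $\Psi_{b,x}=\omega(b,x)\Phi_{bx}\Phi_x^{-1}$ belong to $(I+\mathcal R_j)\Phi_b$, and so does their weak mean $\Psi_b=\mean_x\Psi_{b,x}$. By nilpotency the $\Psi_b$ satisfy \eqref{unif}. From $\Psi_{b,b'x}\Psi_{b',x}=\omega(b,b')\Psi_{bb',x}$ we obtain
\[
\omega(b,b')\Psi_{bb'}-\Psi_b\Psi_{b'}=\mean_x\big[(\Psi_{b,b'x}-\Psi_b)(\Psi_{b',x}-\Psi_{b'})\big]\in\mathcal R_{2j}\Phi_{bb'} .
\]
After finitely many repetitions we have a bounded projective representation $\Phi$ of $B$. It is unitary for the equivalent norm $(\mean_b\|\Phi_b^{-1}f\|^2)^{1/2}$, which we adopt.

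\emph{Step 4: the trivialization.} The unitary operators over elements of $B$ correspond to the holomorphic isometries over $B$ of the metric $\cK(\bz,\bz)^{-1}$. They form a Lie group $\hat B$, being a closed group of isometries of the unitary frame bundle. A unitary multiplier has scalar values by Step 1, so it is constant. Thus $\hat B$ is a central extension of $B$ by the circle.

Lift $H=\sum H_j$ to $\hat H\in\hat{\mathfrak b}$. The eigenvalues of $\ad H$ are non-negative on $\mathfrak b^\C$ and positive on $Z$. In the preimage of $Z$ in $\hat{\mathfrak b}^\C$, let $\hat Z$ be the sum of the eigenspaces of $\ad\hat H$ with positive eigenvalues. It is an abelian ideal which projects isomorphically onto $Z$. Its action on sections is therefore a flat holomorphic connection preserved by $\hat B$.

In a parallel frame, $\hat B$ acts through constant matrices, and $\hat Z$ through the zero matrix. The elements of $\hat{\mathfrak b}$ whose matrices have real trace form an ideal complementary to the Lie algebra of the circle, and its complexification contains $\hat Z=[\hat H,\hat Z]$. This gives a representation $\pi$ of $\fq$ under which the kernel is invariant. Proposition \ref{full}(a) completes the proof.
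\end{proof}

\section{Uniformly homogeneous Cowen-Douglas tuples}

Let $M=(M_1,\dots,M_n)$ be the multiplications by the coordinates on a module of rank $k$ over $\cD$. We call $M$ a \emph{Cowen-Douglas tuple} if the joint kernel of the $(M_j-w_j)^*$ has dimension $k$ for each $w\in\cD$. The adjoints of these tuples are the functional models of the class $\mathrm B'_k(\cD)$ of \cite{KM1}, which includes the strict class $\mathrm B_k(\cD)$.

If the Taylor spectrum of $M$ lies in $\overline{\cD}$, then $g(M)$ is defined for $g\in G$. Such a tuple is \emph{homogeneous} if every $g(M)$ is unitarily equivalent to $M$, and \emph{weakly homogeneous} if $g(M)=\Phi_g^{-1}M\Phi_g$ with invertible operators $\Phi_g$. We call it \emph{uniformly homogeneous} if these can be chosen with
\[
\sup_{g\in G}\|\Phi_g\|\,\|\Phi_g^{-1}\|<\infty .
\]
Any tuple similar to a homogeneous one has this property.

For the disc, Bagchi and Misra \cite{BM} asked whether a weakly homogeneous operator with $\sup\|g(M)\|<\infty$ is similar to a homogeneous one. Ghara \cite{Gh} gave a counterexample and asked the same question for uniformly bounded intertwiners. Weakly homogeneous examples of higher rank, built from logarithmic extensions, appear in \cite{JY}, where no uniform bound is required. Our main result describes all the uniformly homogeneous Cowen-Douglas tuples. We write $M_\tau$ for the multiplication tuple on $\cH_\tau$.

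\begin{thm}\label{main}
Let $\cD$ be an irreducible bounded symmetric domain and let $k\ge1$. The map $\tau\mapsto M_\tau$ is a bijection from the equivalence classes of $k$-dimensional representations of $\kc$ with real weights and
\[
s(\tau)>(r-1)a/2
\]
onto the similarity classes of uniformly homogeneous Cowen-Douglas tuples of rank $k$ over $\cD$.
\end{thm}

\begin{proof}
Let $\tau$ be as stated. By Theorem \ref{exist}, $\cH_\tau$ is a module in which the polynomials are dense, so $M_\tau$ is a Cowen-Douglas tuple. Let $x(w)$ be the coordinate of $w$ along a minimal tripotent. Each automorphism of the disc, composed with $x$, has the form $x\circ g$ with $g\in G$, and so is a multiplier. Hence $1-\alpha x$ is invertible in the Banach algebra of scalar multipliers for $|\alpha|<1$. The inequalities $|x|\le1$ define $\overline\cD$. So the joint spectrum in this algebra lies in $\overline\cD$, and it contains the Taylor spectrum. The operators $U^\tau_g$ now show that $M_\tau$ is uniformly homogeneous.

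In a Cowen-Douglas tuple the joint eigenspaces of the adjoints are the spaces $\cK(\cdot,w)V$, and the adjoint of an intertwining operator respects them. It follows that similar tuples have similar modules, and that an operator $\Phi_g$ as above lies over $g$.

Now let $M$ be uniformly homogeneous. By Theorem \ref{average} we may take its module to be $\cH_\pi$. The metric $\cK_\pi(\bz,\bz)^{-1}$ is $B$-invariant, hence equivalent to that of $E_\pi$. So the $\Phi_g$, rescaled to make $\|\Phi_g\|=\|\Phi_g^{-1}\|$, show that $E_\pi$ is uniformly homogeneous. By Theorem \ref{extend} and the remarks following $(*)$, we have $\cH_\pi=\cH_\tau$ for an admissible representation $\tau$ of $\kc$ with real weights.

Finally, a similarity between $M_\tau$ and $M_{\tau'}$ gives a bounded isomorphism between $E_\tau$ and $E_{\tau'}$, and Proposition \ref{unique} applies.
\end{proof}

Following \cite{KM1}, call an irreducible $\tau$ \emph{regular} if $U^\tau$ is unitary on some space containing $\cP$. In the notation used there, this means $\tau=\chi_\lambda\otimes\sigma$ with $\lambda<\lambda_\sigma$. By Proposition \ref{full}(b) the space in question is $\cH_\tau$. So its multiplication tuple is bounded and homogeneous; these are the \emph{basic} tuples. For characters the boundedness is due to Arazy and Zhang \cite{AZ}.

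\begin{thm}\label{hom}
The tuple $M_\tau$ is similar to a homogeneous tuple if and only if $\tau$ is a direct sum of regular irreducible representations. In particular, every homogeneous Cowen-Douglas tuple over $\cD$ is similar to a direct sum of basic tuples, which is unique up to order.
\end{thm}

\begin{proof}
Only the necessity remains to be shown. By \cite[Sections 1 and 4]{KM1} (see also \cite{KM2}), the Hermitian bundle of a homogeneous Cowen-Douglas tuple is holomorphically induced by a representation $\rho$ of $\kc+\mathfrak p^-$ which is skew Hermitian on $\mathfrak k$. Its multiplier is $\rho^0(Dg)\rho(\exp Y(g,\cdot))$, where $\rho^0=\rho|_{\kc}$. On $\cS$ we have $Y=0$ for $g\in B$. So by Proposition \ref{full}(a) the module, in this trivialization, is $\cH_{\rho^0}$. If the tuple is similar to $M_\tau$, then $\tau\cong\rho^0$.

Decompose $V$ into $\rho^0$-irreducible subspaces $(\tau_j,V_j)$ in such a way that each $V_j+V_{j+1}+\cdots$ is $\rho$-invariant. The sections with values in these sums form closed $\tilde G$-invariant subspaces of $\cH_{\rho^0}=\bigoplus\cH_{\tau_j}$. The successive quotients are the spaces $\cH_{\tau_j}$ with the actions $U^{\tau_j}$, and these are unitary in the quotient norms. They contain $\cP$ by Theorem \ref{exist}, so each $\tau_j$ is regular.
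\end{proof}

A character $\tau$ is regular exactly when $s(\tau)>(r-1)a/2$, this being the continuous part of the Wallach set \cite{VR,FK0}. On the other hand, $\tau(I)$ can be a Jordan block as soon as $k\ge2$. So Ghara's question has the following answer in the Cowen-Douglas class.

\begin{cor}
Over every $\cD$, each uniformly homogeneous Cowen-Douglas tuple of rank $1$ is similar to a homogeneous tuple. In every rank $k\ge2$ there is one which is not.
\end{cor}

For the disc, $\tau$ is given by the single matrix $\Lambda=-\tau(H_1)$, and \eqref{KC} makes the classification explicit.

\begin{cor}
The uniformly homogeneous Cowen-Douglas operators of rank $k$ over the disc are, up to similarity, the multiplications by $(z-i)/(z+i)$ on the spaces
\[
\Big\{\int_0^\infty e^{iz\xi}\,\xi^{(\Lambda-I)/2}\varphi(\xi)\,d\xi:\ \varphi\in L^2(\R_+,\C^k)\Big\},
\]
where $\Lambda$ is a $k\times k$ matrix with positive eigenvalues. The Jordan form of $\Lambda$ is a complete similarity invariant. The operator is similar to a homogeneous one if and only if $\Lambda$ is diagonalizable.
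\end{cor}

\begin{rem}
Small condition numbers do not help. Let $N$ be a nilpotent $2\times2$ matrix of norm $1$ and let $\Lambda=2I+2\varepsilon N$, $\varepsilon>0$. By \eqref{metric} and Proposition \ref{full}, the corresponding space on the disc has the equivalent squared norm $\int|(1-|w|^2)^{\varepsilon N}f(w)|^2dw$. In this norm the multiplier $(g')^{-1-\varepsilon N}$ fails to be isometric only by the factor $\exp(-i\varepsilon N\arg g')$, and $|\arg g'-\arg g'(0)|<\pi$. After removing a constant matrix we have $\|\Phi_g^{\pm1}\|\le1+\pi\varepsilon$. Yet this subnormal contraction is not similar to any homogeneous operator.
\end{rem}

\begin{rem}
If $M$ is weakly homogeneous, the set of $g$ admitting a $\Phi_g$ with $\|\Phi_g^{\pm1}\|\le C$ is closed, by Montel's theorem. Baire's theorem then gives a bound on each compact subset of $G$. So Theorem \ref{main} applies to every weakly homogeneous Cowen-Douglas tuple whose condition numbers are bounded on one cocompact subgroup. An example is a weakly homogeneous tuple which is homogeneous under a cocompact lattice.
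\end{rem}

We end with the corresponding result for bundles, in which no inequality is needed.

\begin{thm}
Every uniformly homogeneous Hermitian holomorphic vector bundle $E$ over $\cD$ is boundedly isomorphic to $E_\tau$ for a representation $\tau$ of $\kc$ with real weights. This $\tau$ is unique up to equivalence, and every such $\tau$ occurs.
\end{thm}

\begin{proof}
The last sentence is Proposition \ref{unique} together with Lemma \ref{quasi}. Trivialize $E$, and let $J_g$ be the matrix functions of the given automorphisms. Choose $g_i$ so that the points $g_i0$ form a maximal $1$-separated set in the Bergman metric. Choose a test function $\varphi\ge0$ equal to $1$ on the ball of radius $1$ about $0$. The metric
\[
\sum_i\varphi(g_i^{-1}w)\,|J_{g_i}(g_i^{-1}w)^{-1}v|^2
\]
is equivalent to the given one. The transition functions between the frames $J_{g_i}$ are holomorphic and uniformly bounded on balls of any fixed radius about neighbouring centers. So this metric has bounded curvature.

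Let $L$ be the line bundle of the character $-\nu\tr$. For large $\nu$, the Nakano curvature of $E\otimes L$ exceeds any prescribed multiple of the Bergman metric. The $L^2$ existence theorem for $\bar\partial$ \cite[Ch.~VIII]{D}, with the additional weight $|w|^{-2n}$, then gives holomorphic sections of $E\otimes L$ which are square integrable for the invariant measure and have any prescribed value at $0$.

The square integrable holomorphic sections thus form a module, with uniformly bounded operators over all $g\in G$. Its metric $\cK(w,w)^{-1}$ is equivalent to that of $E\otimes L$, because the two are comparable at $0$ and these operators distort both by bounded factors. By Theorems \ref{average} and \ref{extend} the module is similar to some $\cH_{\tau'}$. So $E\otimes L$ is boundedly isomorphic to $E_{\tau'}$, and we take $\tau=\tau'+\nu\tr$.
\end{proof}

\end{document}
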